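\documentclass[12pt,a4paper,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}

\title{Short proofs for uniform property (S)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of the principal theorems of Johnson and Kania on uniform property~$(S)$. One lemma about an ordered pair of integrable functions leads to the exact modulus
\[
 U(d;a)=\Big(\tfrac{4a}{2+d}\wedge1\Big)d
\]
for atomless real $L_1$-spaces, for Gurari\u{\i} spaces and for Banach lattices of almost universal disposition; for the lattices the value is new. Neither ultrapowers nor embeddings of normed planes into $L_1$ are needed. For the norm $(\|x\|_1^2+\|x\|_2^2)^{1/2}$ on $\ell_1(\Gamma)$, we replace a long case analysis by one identity and the pigeonhole principle. This raises the lower bound $2^{-56}\min\{a,d,1\}^9$ to $2^{-9}\min\{a,1\}^2d$, which has the optimal order.
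\end{abstract}

\maketitle

\section{Introduction}

Steinhaus observed that a disc in the plane can be made to contain any prescribed number of lattice points \cite[Problem~24]{St}. Zwole\'nski \cite{Zw} found a version of this fact for Hilbert spaces. Kania and Kochanek \cite{KK} then showed that his version holds in a Banach space exactly when any two distinct unit vectors acquire different norms after some arbitrarily small common translation. This condition is called property~$(S)$, and Johnson and Kania \cite{JK} made it quantitative as follows.

For unit vectors $x,y$ of a Banach space $X$, and for $0<d\le2$ and $a>0$, put
\[
 U_X(x,y;a)=\sup_{\|z\|\le a}\big|\|x+z\|-\|y+z\|\big|,
 \qquad
 U_X(d;a)=\inf_{\substack{x,y\in S_X\\ \|x-y\|\ge d}}U_X(x,y;a).
\]

\begin{definition}
The space $X$ has \emph{uniform property $(S)$} if $U_X(d;a)>0$ whenever $0<d<2$ and $a>0$.
\end{definition}

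Our aim is to simplify the proofs of Theorems A, B, C and D of \cite{JK}, whose lettering we keep. Each is proved at full strength, and no result of \cite{JK} is assumed. (Theorem~B$'$ there, on duals of complex $C^*$-algebras, is a separate matter which we leave aside.) Throughout, we write
\[
 a_0=\min\{a,1\},\qquad \omega(d;a)=\Big(\frac{4a}{2+d}\wedge1\Big)d .
\]
The function $\omega$ is continuous and non-decreasing in $d$.

\begin{mainth}\label{ThA}
Let $0<d\le2$ and $a>0$.
\begin{enumerate}
\item[(i)] If $\mu$ is atomless, $1\le p<\infty$ and $Y=L_p(\mu,X)\ne\{0\}$, then
\[
 U_Y(d;a)\ge\frac{a_0^pd^p}{p(1+a_0)^{p-1}}.
\]
\item[(ii)] If $G$ is a Gurari\u{\i} space, of any density, then $U_G(d;a)=\omega(d;a)$.
\item[(iii)] If $G$ is a Banach lattice of almost universal disposition for finitely generated Banach lattices, such as Tursi's lattice \cite{Tu}, then $U_G(d;a)=\omega(d;a)$.
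\end{enumerate}
Thus all these spaces have uniform property~$(S)$.
\end{mainth}

The universal examples of \cite{JK} follow from (i), because the constant functions form a copy of $X$ in $L_1([0,1],X)$. Taking $X=C[0,1]$ gives a separable space with uniform property~$(S)$ that contains every separable Banach space isometrically, by the Banach--Mazur theorem. Taking $X=C(\{0,1\}^{\mathbb N},L_1[0,1])$, which contains every separable Banach lattice lattice-isometrically \cite[Theorem~1.1]{LLOT}, gives the lattice counterpart.

In \cite{JK}, clause (ii) rests on the theorem of Herz and Lindenstrauss \cite{He,Li} that every real normed plane embeds isometrically into $L_1$, and on Theorem~\ref{ThB} below. Clause (iii) is treated separately there, with the bounds $a_0d\le U_G(d;a)\le\omega(d;a)$. We obtain both clauses from one explicit extension, which for (ii) is built from a single norming functional. The same extension closes the gap in (iii).

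\begin{mainth}\label{ThB}
If $\mu$ is atomless and the real space $L_1(\mu)$ is non-zero, then
\[
 U_{L_1(\mu)}(d;a)=\omega(d;a)\qquad(0<d\le2,\ a>0).
\]
\end{mainth}

The simplification here comes from a change of signs that makes $x\le y$. Adding the negative part of $x$ then makes both functions non-negative, so that their norms are just their integrals.

All the matching upper bounds come from the next theorem.

\begin{mainth}\label{ThC}
Suppose that for every $\varepsilon>0$ there are $u,v\in B_X$ with $\|u+v\|\ge2-\varepsilon$ and $\|u-v\|\ge2-\varepsilon$. Then
\[
 U_X(d;a)\le\omega(d;a)\qquad(0<d\le2,\ a>0).
\]
In particular, this estimate holds in every space that is not super-reflexive.
\end{mainth}

The hypothesis says that $X$ is not uniformly non-square. James \cite{Ja} proved that uniformly non-square spaces are reflexive. Since the property passes to finitely representable spaces, they are super-reflexive, and the last assertion follows. For Theorems \ref{ThA} and~\ref{ThB} we check the hypothesis directly, so James' theorem plays no part in them.

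The longest argument in \cite{JK} is the one for the following renorming, for which it gives the lower bound $2^{-56}\min\{a,d,1\}^9$. Our proof is much shorter and finds the true order of the modulus.

\begin{mainth}\label{ThD}
Let $\Gamma$ be a set, and let $X$ be the real space $\ell_1(\Gamma)$ with the equivalent norm $\|x\|_S=(\|x\|_1^2+\|x\|_2^2)^{1/2}$. Then $X$ has uniform property~$(S)$, and
\[
 U_X(d;a)\ge2^{-9}a_0^2d\qquad(0<d\le2,\ a>0).
\]
If $\Gamma$ is infinite, then also $U_X(d;a)\le16a^2d$ for $0<d\le1$ and $0<a\le1/10$.
\end{mainth}

Several ideas below are borrowed from \cite{JK}: perturbing $x$ by cancelling it on a set chosen by averaging, measuring the gain by $|x-y|+|x|-|y|$, the critical radius $(2+\|x-y\|)/4$, and the convexity estimate behind Theorem~\ref{ThC}. Our proof of Theorem~\ref{ThA}(i) is essentially the one given there. Perturbations on small sets were used in $L_1$ already in \cite{KK}. The extension in Theorem~\ref{ThA} was suggested by Ben Yaacov's description of one-point extensions of normed spaces by convex Kat\v{e}tov functions \cite{BY}, although we do not use his results.

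\section{Preliminaries}

Scalars are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $f^-=\max\{-f,0\}$.

A Banach space $G$ is \emph{Gurari\u{\i}} if, for all finite-dimensional spaces $E\subseteq F$ and all $\varepsilon>0$, each isometric embedding $E\to G$ extends to an embedding $R\colon F\to G$ with $\|R\|\|R^{-1}\|<1+\varepsilon$.

For a Banach lattice $G$, \emph{almost universal disposition} means the condition called $(T)$ in \cite{JK}. Namely, let $E\subseteq F$ be finitely generated Banach lattices, let $e_1,\dots,e_k$ generate $E$, and let $\varepsilon>0$. Then for each lattice-isometric embedding $I\colon E\to G$ there is a lattice-isometric embedding $R\colon F\to G$ with $\|Re_j-Ie_j\|<\varepsilon$ for all $j$.

Besides the Hahn--Banach theorem, we use two classical facts. By Sierpi\'nski's theorem \cite{Si}, a finite atomless measure space splits into any finite number of sets of equal measure. By Kakutani's theorem \cite{Ka}, a Banach lattice whose norm is additive on the positive cone is lattice-isometric to some $L_1(\nu)$. The second fact serves only for the exact constant in Theorem~\ref{ThA}(iii).

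\begin{lemma}\label{lem:order}
Let $\nu$ be any measure, let $f,g\in B_{L_1(\nu)}$ with $D=\|f-g\|>0$, and put $c=(2+D)/4$. After interchanging $f$ and $g$ if necessary, there is $w\in L_1(\nu)$ with
\[
 \|w\|=c,\qquad \|f+w\|\ge1-c,\qquad \|g+w\|=\|f+w\|+D.
\]
\end{lemma}

\begin{proof}
Multiplication by a measurable $\pm1$-valued function is an isometry, so we may assume that $f\le g$. Then $\int f+\int(-g)=-D$. Passing to the pair $(-g,-f)$ if necessary, we may also assume that $\int f\ge-D/2$. Hence
\[
 \int f^-=\tfrac12\Big(\|f\|-\int f\Big)\le c.
\]
Choose $w\ge f^-$ with $\int w=c$, by adding to $f^-$ a non-negative multiple of $g-f$. Then $0\le f+w\le g+w$. Therefore $\|f+w\|=c+\int f\ge c-D/2=1-c$, and $\|g+w\|-\|f+w\|=\int(g-f)=D$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\mu$ be atomless, let $x,y$ be unit vectors of $L_p(\mu,X)$, where $1\le p<\infty$, and put $\Phi(z)=\|y+z\|^p-\|x+z\|^p$. For $w\in L_p(\mu,X)$ and $0<\lambda\le1$,
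\[
 \sup\{\Phi(z):\|z\|^p\le\lambda\|w\|^p\}\ge\lambda\Phi(w).
\]
\end{lemma}

\begin{proof}
As $\Phi(0)=0$, the set function $A\mapsto\Phi(w\mathbf1_A)$ is additive. Split the underlying space into $n$ sets $A_j$ with $\|w\mathbf1_{A_j}\|^p=\|w\|^p/n$. Let $A$ be the union of $k=\lfloor\lambda n\rfloor$ of them, chosen with the largest values of $\Phi(w\mathbf1_{A_j})$. Then $\|w\mathbf1_A\|^p\le\lambda\|w\|^p$ and $\Phi(w\mathbf1_A)\ge(k/n)\Phi(w)$. Let $n\to\infty$.
\end{proof}

\section{Proofs}

For each lower bound we fix unit vectors $x,y$ at distance $D\ge d$. In the proofs of Theorems \ref{ThA} and~\ref{ThB} we put
\[
 c=\frac{2+D}4\le1,\qquad \lambda=\min\{a/c,1\},
\]
so that $\lambda c\le a$ and $\lambda D=\omega(D;a)\ge\omega(d;a)$.

\subsection{Proof of Theorem~\ref{ThA}}

For (i), apply Lemma~\ref{lem:split} to $w=-x$ with the proportion $a_0^p$. Since $\Phi(-x)=D^p$, the supremum of $\Phi$ over $\|z\|\le a_0$ is at least $a_0^pd^p$. The estimate follows because $t\mapsto t^p$ has Lipschitz constant $p(1+a_0)^{p-1}$ on $[0,1+a_0]$.

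We prove (ii) and (iii) together. Let $E$ be the subspace of $G$ spanned by $x,y$ in case (ii), and the closed sublattice they generate in case (iii). Choose $\varphi\in S_{E^*}$ with $\varphi(y-x)=D$. It gives a linear contraction
\[
 Q\colon E\to L=L_1(\nu)\quad\text{with}\quad\|Qy-Qx\|=D.
\]
In case (ii), simply take $L=\R$ and $Q=\varphi$. In case (iii), let $L$ be the completion of $E$ under the lattice seminorm $|\varphi|(|e|)$, modulo its kernel, and let $Q$ be the canonical lattice homomorphism. Kakutani's theorem applies to $L$, and $|\varphi(e)|\le\|Qe\|\le\|e\|$.

Let $w\in L$ be given by Lemma~\ref{lem:order} for $f=Qx$ and $g=Qy$, with $x$ and $y$ interchanged if necessary. In the space $Z=E\oplus_1(E\oplus_\infty L)$, put
\[
 Je=\big((1-\lambda)e,\ \lambda e,\ \lambda Qe\big)\quad(e\in E),
 \qquad z=\big(0,\ -\lambda cx,\ \lambda w\big).
\]
The map $J$ is an isometric embedding, and it is a lattice homomorphism in case (iii). Moreover, $\|z\|=\lambda c\le a$ and
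\begin{align*}
 \|Jx+z\|&=1-\lambda+\lambda\max\{1-c,\|Qx+w\|\}=1-\lambda+\lambda\|Qx+w\|,\\
 \|Jy+z\|&\ge1-\lambda+\lambda\|Qy+w\|=\|Jx+z\|+\lambda D.
\end{align*}

It remains to move $z$ into $G$. Let $F$ be the subspace, respectively the closed sublattice, of $Z$ generated by $Jx,Jy,z$. Apply the defining property of $G$ to $J^{-1}\colon JE\to G$. In either case we get embeddings $R_n\colon F\to G$ with
\[
 \|R_n\|\to1,\qquad\|R_n^{-1}\|\to1,\qquad R_nJx\to x,\qquad R_nJy\to y.
\]
The vectors $z_n=R_nz/\|R_n\|$ have norm at most $a$, and they satisfy $\|x+z_n\|\to\|Jx+z\|$ and $\|y+z_n\|\to\|Jy+z\|$. Thus $U_G(x,y;a)\ge\lambda D\ge\omega(d;a)$.

Finally, the defining property applied to $\{0\}\subseteq\ell_1^2$ gives almost isometric copies of $\ell_1^2$ in $G$. So Theorem~\ref{ThC} supplies the upper bound.\qed

\begin{remark}
If only uniform property~$(S)$ is wanted in (iii), one can omit $L$, $Q$ and $w$. Take $Z=E\oplus_1E$, $Je=((1-a_0)e,a_0e)$ and $z=(0,-a_0x)$, so that $\|Jy+z\|-\|Jx+z\|=a_0D$. This is in essence the argument of \cite{JK}.
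\end{remark}

\subsection{Proof of Theorem~\ref{ThB}}

After a possible interchange of $x$ and $y$, Lemma~\ref{lem:order} gives $w$ with $\|w\|=c$ and $\|y+w\|-\|x+w\|=D$. By Lemma~\ref{lem:split}, $U_{L_1(\mu)}(x,y;a)\ge\lambda D\ge\omega(d;a)$. Two disjointly supported unit vectors $u,v$ satisfy $\|u\pm v\|=2$, so Theorem~\ref{ThC} gives the upper bound.\qed

\subsection{Proof of Theorem~\ref{ThC}}

For $d=2$, use a pair $x,-x$ of unit vectors and the inequality $\big|\|x+z\|-\|x-z\|\big|\le2\min\{\|z\|,1\}$.

Let $d<2$ and fix $s\in(d/2,1)$. Given a small $\varepsilon>0$, take $u,v$ as in the hypothesis and put
\[
 m(t)=\tfrac{1+t}2\,u+\tfrac{1-t}2\,v\qquad(-1\le t\le1).
\]
Since $m(t)+m(-t)=u+v$, we have $1-\varepsilon\le\|m(t)\|\le1$. For $\|z\|\le a$, the function $h(t)=\|m(t)+z\|$ is therefore convex and $1$-Lipschitz, with oscillation at most $2a+\varepsilon$. Convexity on $[-s,1]$ gives
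\[
 h(s)-h(-s)\le\frac{2s}{1+s}\big(h(1)-h(-s)\big)\le\frac{2s(2a+\varepsilon)}{1+s},
\]
and convexity on $[-1,s]$ gives the same bound for $h(-s)-h(s)$. Normalising $m(s)$ and $m(-s)$ moves each by at most $\varepsilon$. The resulting unit vectors are at distance at least $s(2-\varepsilon)-2\varepsilon$, which exceeds $d$ when $\varepsilon$ is small. Hence
\[
 U_X(d;a)\le\min\Big\{\frac{2s(2a+\varepsilon)}{1+s},\,2s\Big\}+2\varepsilon.
\]
Let $\varepsilon\downarrow0$ and then $s\downarrow d/2$.\qed

\subsection{Proof of Theorem~\ref{ThD}}

We have $\|\cdot\|_1\le\|\cdot\|_S\le\sqrt2\,\|\cdot\|_1$, so the numbers $\alpha=\|x\|_1$ and $\beta=\|y\|_1$ lie in $[1/\sqrt2,1]$. Interchange $x$ and $y$ if necessary so that $\alpha\ge\beta$. Then change the signs of coordinates so that $x\le y$. Put
\[
 b=a_0/5,\qquad\Phi(z)=\|y+z\|_S^2-\|x+z\|_S^2.
\]

Suppose that $0\le z\le x^-$ and $r=\|z\|_1\le b$. Then $\|x+z\|_1=\alpha-r$ and $\|y+z\|_1=\beta-r+\gamma(z)$, where
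\[
 \gamma(z)=\sum_{i\in\Gamma}\big(|y_i+z_i|-|y_i|+z_i\big)\ge0.
\]
Expanding the squares and using $\Phi(0)=0$, we obtain
\begin{equation}\label{eq:key}
\begin{split}
 \Phi(z)&=2r(\alpha-\beta)+\gamma(z)\big(2(\beta-r)+\gamma(z)\big)+2\langle y-x,z\rangle\\
 &\ge\gamma(z)+2\langle y-x,z\rangle,
\end{split}
\end{equation}
because $\beta-r\ge1/\sqrt2-1/5>1/2$. Both terms in the last line are non-negative, so it suffices to make one of them large.

Since $x\le y$, considering $x_i<0$ and $x_i\ge0$ separately shows that
\[
 s_i:=|y_i+x_i^-|-|y_i|+x_i^-=|y_i-x_i|+|x_i|-|y_i|.
\]
Thus $0\le s_i\le2(y_i-x_i)$ and $\sum_is_i=\|y-x\|_1+\alpha-\beta\ge d/\sqrt2$.

Call $\|x^-\mathbf1_A\|_1$ the \emph{mass} of a set $A\subseteq\Gamma$. As $x$ is summable, $\Gamma$ has a finite partition in which each piece is a singleton or has mass at most $b$. Take one with the fewest pieces. No two pieces can be merged, so at most one has mass at most $b/2$. The number of pieces is therefore at most $1+2/b\le3/b$, and some piece $A$ satisfies
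\[
 \sigma:=\sum_{i\in A}s_i\ge\frac{bd}{3\sqrt2}.
\]
If $A$ has mass at most $b$, take $z=x^-\mathbf1_A$; then $\gamma(z)=\sigma$. Otherwise $A=\{i\}$ with $x_i^->b$, and we take $z=b\mathbf1_A$; then $2\langle y-x,z\rangle\ge b\sigma$. In both cases \eqref{eq:key} gives $\Phi(z)\ge b\sigma$. Also $\|z\|_S\le\sqrt2\,b\le\min\{a,1/2\}$, so the two perturbed norms have sum at most $3$. Hence
\[
 U_X(x,y;a)\ge\frac{b\sigma}3\ge\frac{a_0^2d}{225\sqrt2}\ge2^{-9}a_0^2d,
\]
which is the required lower bound.

To see that the order is optimal, let $\Gamma$ be infinite, $d\le1$ and $a\le1/10$. Put $t=d/\sqrt2$ and $n=\lfloor1/(10a)\rfloor\ge1/(20a)$. For disjoint $n$-element sets $A,B\subseteq\Gamma$, consider
\[
 x=\kappa\big((1+t)\mathbf1_A+(1-t)\mathbf1_B\big),\qquad
 y=\kappa\big((1-t)\mathbf1_A+(1+t)\mathbf1_B\big),
\]
where $\kappa>0$ makes both vectors of norm one. Then $1/\sqrt2\le2n\kappa\le1$, and so $\|x-y\|_S\ge4n\kappa t\ge d$. Every coordinate of $x$ and $y$ in $A\cup B$ is at least $(1-t)\kappa>1/(10n)\ge a$. If $\|z\|_S\le a$, it follows that $\|x+z\|_1=\|y+z\|_1$, whence
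\[
 |\Phi(z)|=2|\langle y-x,z\rangle|\le4\kappa ta\le\frac{2ta}n\le40ta^2.
\]
Dividing by $\|x+z\|_S+\|y+z\|_S\ge9/5$ gives $U_X(x,y;a)\le16a^2d$.\qed

\section{Open problems}

The proofs above suggest two questions that we have not settled.

\begin{enumerate}
\item For which real Banach spaces $X$ does $L_1([0,1],X)$ have modulus $\omega$? The line does, by Theorem~\ref{ThB}. The Euclidean plane does not, since the modulus of complex $L_1[0,1]$ is $a_0d$ \cite{JK}.
\item Does real $\ell_1$ carry an equivalent norm for which $U(d;a)\ge\delta a_0d$ for some $\delta>0$ and all $d$ and $a$? By Theorem~\ref{ThC} no better order is possible, and by Theorem~\ref{ThD} the norm $\|\cdot\|_S$ does not achieve it.
\end{enumerate}

\end{document}
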